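\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Global branches for the Hardy--Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

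\begin{abstract}
We study the positive finite energy solutions of
\[
-\Delta u-\frac{\la}{|x|^2}u=u^{\frac{N+2}{N-2}}\quad\text{in }\R^N.
\]
Dancer, Gladiali and Grossi found nonradial solutions bifurcating from the radial ones at explicit values $\la_j\to-\infty$. We show that, for $N\ge4$ and every $j\ge2$, a continuum starting at $\la_j$ extends over the whole half-line $\la\le\la_j$. For odd $j$ we obtain at least $[j/2]$ such continua, distinct near the bifurcation point. For every $N\ge3$ we also obtain $N-1$ separate branches starting at $\la_2$. All but one reach $\la=-\infty$, and the last one blows up in a bounded range of $\la$. This proves a conjecture of Bonheure, Casteras and Gladiali.
\end{abstract}
\maketitle

\section{Introduction, main results and plan of the proofs}

This paper deals with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u-\dfrac{\la}{|x|^2}u=u^{\frac{N+2}{N-2}}&\text{in }\R^N,\\
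u>0\ \text{ in }\R^N\setminus\{0\},\quad u\in D^{1,2}(\R^N),
\end{cases}
\end{equation}
where $N\ge3$ and $\la<\frac{(N-2)^2}4$. Terracini \cite{T} proved that the radial solutions are the dilations of
\[
u_\la(x)=\frac{\big(N(N-2)\nu_\la^2\big)^{\frac{N-2}4}\,|x|^{\frac{N-2}2(\nu_\la-1)}}{(1+|x|^{2\nu_\la})^{\frac{N-2}2}},
\qquad \nu_\la=\sqrt{1-\tfrac{4\la}{(N-2)^2}} .
\]
She also showed that there are no other solutions if $\la>0$, and that nonradial solutions exist if $\la$ is sufficiently negative. For $N\ge5$ and any $\la<0$, Musso and Wei \cite{MW} constructed an unbounded sequence of nonradial solutions.

The spherical harmonics of degree $j$ enter the kernel of the linearization at $u_\la$ when $\la$ equals
\[
\la_j=\frac{(N-2)^2}4\Big(1-\frac{j(N-2+j)}{N-1}\Big).
\]
Our starting point is the main theorem of \cite{DGG}, where the nonlinearity carries an inessential constant.

\begin{theorem}[Dancer, Gladiali, Grossi]\label{DGG}
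Let $j\ge2$. At least one continuum of nonradial solutions of \eqref{P} bifurcates from $(\la_j,u_{\la_j})$. If $j$ is even there are at least $[N/2]$ of them, invariant under $O(h)\times O(N-h)$ with $1\le h\le[N/2]$.
\end{theorem}

This is a local result. Bonheure, Casteras and Gladiali \cite{BCG} proved the Rabinowitz alternative for these continua. Using cones of functions monotone in an angle, they also found continua which are unbounded in the product of the $\la$-axis and the function space. Such a continuum may, however, blow up at a finite value of $\la$, and by \cite{MW} no general a priori bound is available. They left open whether the branches are unbounded in the direction of $\la$, and conjectured that some of them are \cite[Section 1]{BCG}. More recently, Le \cite{Le} obtained one nonradial solution for each $\la<\la_2$ by minimizing on a cone. That method works at a fixed $\la$ and does not connect these solutions to one another or to the radial curve.

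We prove the conjecture in every dimension, and at every bifurcation point when $N\ge4$. Let
\[
X=\Big\{u\in D^{1,2}(\R^N):\ \sup\,(1+|x|)^{N-2}|u(x)|<\infty\Big\}
\]
with its natural norm. It embeds continuously in the spaces used in \cite{DGG,BCG}. By a \emph{branch from $\la_j$} we mean a closed connected subset of $(-\infty,0)\times X$ which consists of solutions and contains $(\la_j,u_{\la_j})$.

Let $\bj=(j_1\ge\dots\ge j_m\ge1)$ be a partition of $j$ with $2m\le N$. Write $x=(z,x')\in\mathbb C^m\times\R^{N-2m}$ and $z^{\bj}=z_1^{j_1}\cdots z_m^{j_m}$. Let $G_\bj\subset O(N)$ be the group generated by the diagonal unitary maps of $\mathbb C^m$ that preserve $z^\bj$, by the conjugation $z\mapsto\bar z$, and by $O(N-2m)$. We call $\bj$ \emph{admissible} if $m\ge2$ and either $2m\ne N-1$ or $N=5$. For $N\ge4$ every partition into two parts is admissible. Our main result is the following.

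\begin{theorem}\label{main}
Let $N\ge4$, $j\ge2$, and let $\bj$ be an admissible partition of $j$. There is a branch $\cC_\bj$ from $\la_j$, made of $G_\bj$-invariant solutions, with these properties.
\begin{itemize}
\item[i)] $\cC_\bj$ contains a solution for every $\la\le\la_j$, and its part over any bounded set of values of $\la$ is relatively compact in $(-\infty,0)\times X$.
\item[ii)] All points of $\cC_\bj$ are nonradial, except $(\la_j,u_{\la_j})$ and possibly some $(\la_l,u_{\la_l})$ with $l>j$ even.
\item[iii)] Let $j$ be odd and let $\bk\ne\bj$ be another admissible partition of $j$. Near $(\la_j,u_{\la_j})$, no nonradial solution of $\cC_\bj$ is obtained from one of $\cC_\bk$ by an orthogonal map and a dilation.
\end{itemize}
\end{theorem}

\begin{remark}
For odd $j$, Theorem \ref{DGG} gives one local branch, while Theorem \ref{main} gives at least $[j/2]$ global ones. As $j\to\infty$, the number of admissible partitions has order $j^{N/2-1}$ if $N$ is even, and $j^{(N-5)/2}$ if $N\ge7$ is odd.
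\end{remark}

At $\la_2$ we can follow each half of each branch of Theorem \ref{DGG}, also for $N=3$.

\begin{theorem}\label{second}
Let $N\ge3$. For $h=1,\dots,N-1$ there is a branch $\cC^h$ from $\la_2$, made of $O(h)\times O(N-h)$-invariant solutions, with these properties.
\begin{itemize}
\item[i)] Apart from $(\la_2,u_{\la_2})$, every solution in $\cC^h$ is strictly increasing in $x_1^2+\dots+x_h^2$ on each sphere $|x|=r$. In particular the $N-1$ branches meet only at $(\la_2,u_{\la_2})$, even up to orthogonal maps and dilations.
\item[ii)] If $h\ge2$, then $\cC^h$ contains a nonradial solution for every $\la<\la_2$.
\item[iii)] On $\cC^1$ the parameter $\la$ is bounded and $\sup|x|^{\frac{N-2}2}u$ is unbounded. If $N=4$ or $N=5$, then $\cC^1$ contains a nonradial solution for every $\la\in(\la_2,0)$.
\end{itemize}
\end{theorem}

\begin{remark}
By iii), an unbounded branch need not be unbounded in $\la$, so the choice of the symmetry class matters. For $N=4$, a dimension not covered by \cite{MW}, ii) and iii) give a nonradial solution for every $\la<0$ other than $\la_2=-\frac53$.
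\end{remark}

The question in \cite{BCG} was also asked for the equation
\begin{equation}\label{Ps}
-\Delta u-\frac{\la}{|x|^2}u=\frac{u^p}{|x|^s},\qquad p=\frac{N+2-2s}{N-2},\quad 0\le s<2,
\end{equation}
whose bifurcation values are $\la_j=\frac{(N-2)^2}4-\frac{j(N-2+j)(N-2)^2}{(2-s)(2N-2-s)}$. For $s>0$ no restriction is needed.

\begin{theorem}\label{sub}
Let $N\ge3$ and $0<s<2$. A set of nonradial solutions $(\la,u)\in(-\infty,0)\times X$ of \eqref{Ps}, invariant under the Kelvin transform, is relatively compact as soon as $\la$ is bounded on it. Hence all the unbounded continua of \cite{BCG} are unbounded in $\la$. Moreover, Theorem \ref{main} holds for \eqref{Ps} for all $j\ge1$ and all partitions with $2m\le N$, and Theorem \ref{second} i), ii) hold for all $h=1,\dots,N-1$.
\end{theorem}

Some questions remain open. We have no global result for $s=0$, $N=3$, $j\ge3$. We do not prove that the $\cC_\bj$ are distinct when $j$ is even, nor that they stay apart far from the bifurcation point. For $j\ge3$ we do not know whether one can reach $\la=-\infty$ within the symmetry classes of Theorem \ref{DGG}.

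The proofs have to meet two requirements. An a priori bound at the critical exponent calls for a group with orbits of positive dimension, as in \cite{Di}. To prevent a branch from closing up, one needs an angular monotonicity preserved by the equation, as in \cite{D2,G,BCG}. The groups used in \cite{BCG} for general $j$ provide the second property but have finite orbits. The groups $G_\bj$ provide both when $2m\ne N-1$. The underlying fact, that the weight of $z^\bj$ does not occur in lower degree, was used with the equivariant gradient degree by Rybicki \cite{Ry} and Stefaniak \cite{St} to obtain unbounded continua on spheres and symmetric spaces.

For $N=5$ two antipodal points have a finite orbit, and solutions do blow up there. We show that such solutions are strictly stable in the set $\{\im z^\bj>0\}$. We then construct, by a penalization, a fixed point index that ignores the strictly stable solutions, and we count it modulo $2$ as in \cite{R}. The blow-up arguments follow the methods of \cite{GS,LZ,Dr}.

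Section \ref{s2} introduces the operator $T$ and its invariant cones. Section \ref{s3} proves that the branches are not compact. Sections \ref{s4} and \ref{s5} treat the cases $s=0$ and $s>0$. Three technical proofs are postponed to the Appendix.

\section{Main properties of the operator $T$}\label{s2}

\subsection{The problem on the cylinder}
In this section and the next, $0\le s<2$ and $p$ is as in \eqref{Ps}. Put
\[
\ka=\tfrac{N-2}2,\qquad \La=\ka^2-\la,\qquad \M=\R\times S^{N-1},\qquad w(t,\theta)=e^{\ka t}u(e^t\theta).
\]
Then \eqref{Ps} becomes
\begin{equation}\label{cyl}
-\Delta w+\La w=w^p,\quad w>0\quad\text{on }\M,
\end{equation}
and $\int_{\R^N}(|\nabla u|^2-\la|x|^{-2}u^2)=\int_\M(|\nabla w|^2+\La w^2)$. Kelvin invariance of $u$ means that $w$ is even in $t$. Let
\[
\mu_l=l(N-2+l),\qquad b=\tfrac{(p-1)(p+3)}4,\qquad \La_l=\mu_l/b=\ka^2-\la_l .
\]
Note that $\La_1=\ka^2$ if $s=0$, and $\La_1>\ka^2$ if $s>0$. We shall use three known results.
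\begin{itemize}
\item[(R1)] If $1<p<\frac{N+2}{N-2}$, then $-\Delta v=v^p$ has no positive solution in $\R^N$ \cite{GS}.
\item[(R2)] If $p=\frac{N+2}{N-2}$, the positive solutions of $-\Delta v=v^p$ in $\R^N$ are the \emph{bubbles} $c_N\delta^\ka(\delta^2+|y-y_0|^2)^{-\ka}$. A positive solution in $\R^N\setminus\{0\}$ is a bubble or is radial \cite{CGS}.
\item[(R3)] A solution $w\in H^1(\M)$ of \eqref{cyl} depends only on $t$ if $s=0$ and $0<\La<\ka^2$ \cite{T}, or if $s>0$ and $0<\La\le\La_1$ \cite{DEL}.
\end{itemize}

For $\tau>0$ let $E_\tau$ be the space of continuous functions on $\M$, even in $t$, with $\|w\|_\tau=\sup\cosh(\tau t)|w|<\infty$. We have
\[
(-\partial_t^2+\La)\frac1{\cosh\tau t}\ge\frac{\La-\tau^2}{\cosh\tau t}.
\]
So for $\La>\tau^2$ the operator $\cG_\La=(-\Delta+\La)^{-1}$ is bounded on $E_\tau$ and depends continuously on $\La$. By local elliptic estimates, $\cosh(\tau t)|\nabla\cG_\La f|\le C\|f\|_\tau$. We fix $\sigma=\ka/p$, $E=E_\sigma$, and define
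\[
T(\La,w)=\cG_\La(w_+^p),\qquad \La>\sigma^2,\ w\in E .
\]
From now on a \emph{solution} is a pair $(\La,w)$ with $w\in E$ satisfying \eqref{cyl}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[i)] $T$ is continuous, and compact on bounded sets on which $\La$ stays away from $\sigma^2$. The derivative $T'=\partial_wT$ is continuous and takes values in the compact operators. The nonzero fixed points of $T$ are the solutions. On the set of solutions with $\La>\ka^2$, the map $(\La,w)\mapsto(\la,u)$ is a homeomorphism onto the set of Kelvin invariant solutions of \eqref{Ps} in $(-\infty,0)\times X$.
\item[ii)] Every solution is nonincreasing in $|t|$.
\item[iii)] For all $\bar\La$ and $M$, the solutions with $\ka^2\le\La\le\bar\La$ and $w\le M$ form a compact subset of $\R\times E$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $w\mapsto w_+^p$ is $C^1$ from $E$ to $E_\ka$ and is bounded on bounded sets. If $\sigma<\tau\le\ka$ and $\tau^2<\La$, then $\cG_\La:E_\tau\to E$ is compact by the Arzel\`a--Ascoli theorem. A nonzero fixed point is positive, smooth and in $H^1(\M)$, so $u$ is a weak solution of \eqref{Ps}. For $\La>\ka^2$, the identity $w=\cG_\La w^p$ shows that $(\La,w)\mapsto w$ is continuous from the solutions into $E_\ka\cap H^1(\M)$. The norm of this space is equivalent to the norm of $u$ in $X$, and is stronger than that of $E$. This proves i). Parts ii) and iii) are proved in the Appendix.
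\end{proof}

\subsection{Invariant cones}
We treat two cases together. In each we specify a group $G$, homogeneous harmonic polynomials $P$ and $Y$ of degree $j$, rotations $R_\alpha$, and an average $\Pi$.

\emph{Case A.} Here $\bj$ is a partition of $j$ with $2m\le N$, and $m\ge2$ if $s=0$. We take $G=G_\bj$, $P=z^\bj$ and $Y=\re P$. The rotation $R_\alpha$ multiplies $z_1$ by $e^{i\alpha/j_1}$, and $\Pi$ is the average over all diagonal unitary maps of $\mathbb C^m$. The $G$-invariant functions on $\M$ are the functions of $t,|z_1|,\dots,|z_m|$ and $Y$.

\emph{Case B.} Here $j=2$ and $1\le h\le N-1$. We take $G=O(h)\times O(N-h)$, $P=(x_1+ix_N)^2$ and $Y=x_1^2+\dots+x_h^2-\frac hN|x|^2$. The rotation $R_\alpha$ multiplies $x_1+ix_N$ by $e^{i\alpha/2}$, and $\Pi$ is the average over $S^{N-1}$. The $G$-invariant functions on $\M$ are the functions of $t$ and $Y$.

Let $K$ be the closed convex cone of $G$-invariant $w\in E$ that are nondecreasing in $Y$ when the other variables are fixed. Let $E_0\subset K$ be the space of those that do not depend on $Y$. Then $\Pi$ is a bounded projection of the $G$-invariant functions onto $E_0$, and it commutes with $\cG_\La$. Put
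\[
D=\{(t,\theta)\in\M:\im P(\theta)>0\},\qquad w^\alpha=w\circ R_{-\alpha}-w\circ R_\alpha,\qquad Zw=\tfrac{d}{d\alpha}\big|_{\alpha=0}\,w\circ R_\alpha .
\]
We have $Y^\alpha=c\sin\alpha\,\im P$ with a constant $c>0$, and $R_\alpha$ does not change the variables other than $Y$. For given values of these variables, $Y$ runs through its whole range along one orbit of $R_\alpha$ (in Case B, the orbit of $e_1$). Hence, for a $G$-invariant $w\in E$,
\begin{equation}\label{cone}
w^\alpha=0\text{ on }\partial D,\qquad\text{and}\qquad w\in K\iff w^\alpha\ge0\text{ in }D\text{ for all }\alpha\in[0,\pi].
\end{equation}
Likewise $w\in E_0$ if and only if all these $w^\alpha$ vanish in $D$. If $w\in K$ is $C^1$, then $Zw\le0$ in $D$ and $Zw=0$ on $\partial D$; moreover $Zw\not\equiv0$ in $D$ unless $w\in E_0$.

\begin{lemma}\label{inv}
The maps $\cG_\La$, $T(\La,\cdot)$, $\Pi$ and $I-\Pi$ send $K$ into $K$, and $T(\La,\cdot)$ sends $E_0$ into $E_0$. The continuous functional $L(w)=\int_\M wY$ vanishes on $E_0$ and is positive on $K\setminus E_0$.
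\end{lemma}

\begin{proof}
Let $f\in K$ and $v=\cG_\La f$. Then $-\Delta v^\alpha+\La v^\alpha=f^\alpha\ge0$ in $D$, and $v^\alpha$ vanishes on $\partial D$ and at infinity. So $v^\alpha\ge0$ in $D$, and $v\in K$ by \eqref{cone}. The other inclusions follow because $w\mapsto w_+^p$ is nondecreasing, $E_0=K\cap(-K)$ and $K+E_0=K$. On each set over which $\Pi$ averages, $Y$ has mean zero and $w\in K$ is a nondecreasing function of $Y$. The average of $wY$ therefore equals that of $(w-w|_{Y=0})Y\ge0$. It vanishes only if $w$ is constant on that set.
\end{proof}

\subsection{The linearized operator}
The only radial solution in $E$ is
\[
U_\La(t)=\Big(\tfrac{(p+1)\La}2\Big)^{\frac1{p-1}}\Big(\cosh\tfrac{(p-1)\sqrt\La}2\,t\Big)^{-\frac2{p-1}} .
\]
Write $\cR=\{(\La,U_\La)\}$, $\bu_l=(\La_l,U_{\La_l})$ and $\varphi_\La=U_\La^{(p+1)/2}$. The operator $-\partial_t^2+\La-pU_\La^{p-1}$ has the positive eigenfunction $\varphi_\La$, with eigenvalue $-b\La$. Its second eigenvalue is $0$, because the odd eigenfunction $U_\La'$ has exactly one zero. Expanding in spherical harmonics we recover a fact from \cite{DGG,BCG}:
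\begin{equation}\label{ker}
\ker\big(I-T'(\La,U_\La)\big)=
\begin{cases}\varphi_\La\,\mathbb Y_l&\text{if }\La=\La_l\text{ for some }l\ge1,\\ \{0\}&\text{otherwise,}\end{cases}
\end{equation}
where $\mathbb Y_l$ is the space of spherical harmonics of degree $l$.

We measure stability in $D$ by the continuous function
\[
\beta(\La,w)=\sup_{0\ne\phi\in H^1_0(D)}\frac{p\int_Dw_+^{p-1}\phi^2}{\int_D(|\nabla\phi|^2+\La\phi^2)} .
\]

\begin{lemma}\label{beta}
\begin{itemize}
\item[i)] $\beta(\La,U_\La)-1$ has the sign of $\La-\La_j$.
\item[ii)] If $(\La,w)$ is a solution with $w\in K\setminus E_0$, then $\beta(\La,w)\ge1$. In Case B, moreover, $Zw<0$ in $D$ and $\beta(\La,w)=1$.
\item[iii)] Let $\eta=e^{-t^2}Y\in K$. If $w\in K$ and $w=T(\La,w)+\tau\cG_\La\eta$ with $\tau>0$, then $\beta(\La,w)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v>0$ and $-\Delta v\ge Wv$ in an open set, multiplication by $\phi^2/v$ gives $\int|\nabla\phi|^2\ge\int W\phi^2$ for all test functions $\phi$ in that set. We use this repeatedly. With $v=\im P$ on the sphere it gives
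\begin{equation}\label{ang}
\int_D|\nabla_\theta\phi|^2\ge\mu_j\int_D\phi^2,\qquad\phi\in H^1_0(D).
\end{equation}

i) By \eqref{ang}, $\int_D\big(|\nabla\phi|^2+(\La-pU_\La^{p-1})\phi^2\big)\ge(\mu_j-b\La)\int_D\phi^2$, with equality for $\phi=\varphi_\La\im P$. Since $U_\La$ is bounded, the claim follows.

ii) The function $v=-Zw$ is a nonzero element of $H^1_0(D)$, and $-\Delta v+\La v=pw^{p-1}v$. So $\beta\ge1$. In Case B, $D$ has two components, which are exchanged by $-\mathrm{Id}\in G$. The strong maximum principle gives $v>0$ in $D$, and therefore $\beta\le1$.

iii) Now $v=-Zw\ge0$ satisfies $-\Delta v+\La v=pw_+^{p-1}v-\tau Z\eta$, and $-Z\eta>0$ in $D$. Thus $v>0$ in $D$, and $\beta\le1$.
\end{proof}

Our branches will lie in the set
\[
\Sigma=\{(\La,w)\in(\sigma^2,\infty)\times K:\ w=T(\La,w),\ \beta(\La,w)\ge1\}.
\]
Its points are solutions, since $\beta(\La,0)=0$. We claim that
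\begin{equation}\label{low}
\La>\ka^2\quad\text{on }\Sigma .
\end{equation}
Indeed, every $G$-invariant solution with $\La\le\ka^2$ is radial. This follows from (R3), or from (R2) if $s=\la=0$, because $G$ then fixes no nonzero vector. As $\La_j>\ka^2$, Lemma \ref{beta} i) gives $\beta<1$. In particular $\Sigma$ is closed in $\R\times E$, and it is locally compact by Lemma \ref{basic} i).

\section{The bifurcation result}\label{s3}

Let $\cN=\overline{\Sigma\setminus\cR}\cup\{\bu_j\}\subset\Sigma$, and let $\cC$ be the connected component of $\cN$ that contains $\bu_j$.

\begin{proposition}\label{alt}
$\cC$ is not compact. Consequently $\La$ or $\max w$ is unbounded on $\cC$.
\end{proposition}

The second sentence follows from the first by Lemma \ref{basic} iii). We begin by locating the radial points of $\cN$.

\begin{lemma}\label{tangent}
Let $(\La_n,w_n)\in\Sigma\setminus\cR$ converge to $(\La,U_\La)$. Then $\La=\La_l$ for some $l\ge j$. Along a subsequence, $(w_n-U_{\La_n})/\|w_n-U_{\La_n}\|$ converges to $\varphi_\La\tilde Y\in K$, with $0\ne\tilde Y\in\mathbb Y_l$. In Case B, $l=j$. In Case A, $l=j$ or $l$ is even.
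\end{lemma}

\begin{proof}
The normalized differences $\psi_n\in K$ satisfy $\psi_n=T'(\La,U_\La)\psi_n+o(1)$. So a subsequence converges to a nonzero element of the kernel \eqref{ker}. Lemma \ref{beta} i) gives $l\ge j$. If $l\ne j$, then $L(\varphi_\La\tilde Y)=0$, hence $\varphi_\La\tilde Y\in E_0$. This is impossible in Case B. In Case A it forces $\tilde Y(-\theta)=\tilde Y(\theta)$.
\end{proof}

Next we define an index that sees only $\Sigma$. For $q\in[0,1]$ and $\e>0$ put
\[
T^q=\Pi T+q\,(I-\Pi)T,\qquad q_\e(w)=\frac{L(w)}{L(w)+\e},\qquad T_\e(\La,w)=T^{q_\e(w)}(\La,w).
\]
By Lemma \ref{inv} these are compact maps of $K$ into $K$, and they coincide with $T$ on $E_0$.

\begin{lemma}\label{limit}
Let $\La_n$ lie in a compact subset of $(\sigma^2,\infty)$. Let $w_n\in K\setminus E_0$ be bounded, with $w_n=T^{q_n}(\La_n,w_n)$ and $q_n\in[0,1]$. Then, along a subsequence, $(\La_n,w_n,q_n)\to(\La,w,q)$. If $w\in E_0$, then $q>0$ and $(\La,w)\in\Sigma$. If $q_n=q_{\e_n}(w_n)$ with $\e_n\to0$, then $(\La,w)\in\Sigma$ in any case.
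\end{lemma}

\begin{proof}
Convergence follows from the compactness of $T$. Suppose $w\in E_0$. Then $w=T(\La,w)$, and $v_n=(I-\Pi)w_n\in K\setminus\{0\}$ tends to $0$. Since $T(\La_n,\Pi w_n)\in E_0$ and $T'(\La,w)$ commutes with $\Pi$,
\[
v_n=q_n(I-\Pi)\big[T(\La_n,w_n)-T(\La_n,\Pi w_n)\big]=q\,T'(\La,w)v_n+o(\|v_n\|).
\]
So a subsequence of $v_n/\|v_n\|$ converges to some $\psi\ne0$ with $\Pi\psi=0$ and $\psi=qT'(\La,w)\psi$. In particular $q>0$. Choose $\alpha$ with $\psi^\alpha\not\equiv0$ in $D$. Then $\psi^\alpha\in H^1_0(D)$ and $-\Delta\psi^\alpha+\La\psi^\alpha=qp\,w_+^{p-1}\psi^\alpha$. Hence $\beta(\La,w)\ge1/q\ge1$.

If instead $w\notin E_0$ and $q_n=q_{\e_n}(w_n)$ with $\e_n\to0$, then $L(w)>0$ and $q=1$. Now Lemma \ref{beta} ii) applies.
\end{proof}

Let $i(\cdot,\cdot)$ denote the fixed point index on the closed convex set $K$. We use its additivity, homotopy and permanence properties \cite[Section 11]{Am}. Subscripts $\La$ denote slices of subsets of $\R\times K$.

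Let $J\subset(\sigma^2,\infty)$ be a compact interval or a point. Let $F$ be a compact and relatively open subset of $\Sigma\cap(J\times K)$. Choose a bounded open subset $\cO$ of $J\times K$ with $F\subset\cO$ and $\overline\cO\cap\Sigma=F$. Consider the fixed points of $T_\e$ in $\overline\cO\setminus(J\times E_0)$. By Lemma \ref{limit} they approach $F$ as $\e\to0$, so they avoid $\partial\cO$ for $\e\le\e_0$. By the same lemma they stay away from $J\times E_0$ when $\e$ ranges in a compact subset of $(0,\e_0]$, since otherwise $q=0$. Therefore
\[
\iota(\La,F_\La)=i\big(T_\e(\La,\cdot),\,\cO_\La\setminus E_0\big),\qquad\e\text{ small},
\]
is well defined, and it depends neither on $\e$ nor on $\cO$. It is additive, it vanishes on the empty set, and
\begin{equation}\label{const}
\iota(\La,F_\La)\ \text{ is constant for }\La\in J .
\end{equation}

\begin{lemma}\label{radial}
If $\La>\La_j$ and $\La$ is none of the $\La_l$, then $\iota(\La,\{U_\La\})=\pm1$.
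\end{lemma}

\begin{proof}
We omit $\La$ from the notation. By \eqref{ker} and Lemma \ref{beta} i), there is a ball $B$ of $K$ centred at $U$ such that $\beta>1$ on $\overline B$ and $U$ is the only fixed point of $T$ in $\overline B$. By Lemma \ref{beta} iii), $T+\tau\cG\eta$ has no fixed point in $\overline B$ for $\tau>0$. So $i(T,B)=0$, as in \cite{D1}.

For small $\e$ the homotopy $(1-\tau)T+\tau T_\e$, $\tau\in[0,1]$, has no fixed point on $\partial B$. Otherwise, as $\e\to0$, such points would converge to some $w=T^q(w)$ on $\partial B$, with $q=1$ or $w\in E_0$. Either way $w=T(w)$, which is excluded. Hence $i(T_\e,B)=0$.

Fix such an $\e$ and consider the homotopy $w\mapsto T^{\tau q_\e(w)}(w)$, $\tau\in[0,1]$. Its only fixed point in $\overline B\cap E_0$ is $U$. By Lemma \ref{limit}, its fixed points outside $E_0$ do not accumulate at $U$. So for a small ball $B'$ centred at $U$,
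\[
i(T_\e,B')=i(\Pi T,B')=\deg(I-T,\,B'\cap E_0,\,0)=\pm1,
\]
where the last equality follows from \eqref{ker}. Finally $\iota(\{U\})=i(T_\e,B)-i(T_\e,B')=\mp1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alt}]
Suppose that $\cC$ is compact. Since $\cN$ is locally compact, the separation lemma \cite[Chapter I]{W} gives a compact set $F\supset\cC$ that is relatively open in $\cN$. By Lemma \ref{tangent}, $F\cap\cR$ consists of $\bu_j$ and finitely many $\bu_l$ with $l>j$. Call the corresponding values $\La_l$ exceptional.

If $J$ contains no exceptional value, then $F\cap(J\times K)$ is disjoint from the closed set $\cR$. It is therefore relatively open in $\Sigma\cap(J\times K)$. By \eqref{const}, $n(\La)=\iota(\La,F_\La)$ is locally constant away from the exceptional values.

Let $J=[\La^-,\La^+]$ be a small interval around an exceptional value. The set $(F\cup(\Sigma\cap\cR))\cap(J\times K)$ is compact. Its complement in $\Sigma\cap(J\times K)$ is $(\cN\setminus F)\cap(J\times K)$, which is closed. So \eqref{const} gives
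\[
n(\La^-)+r(\La^-)=n(\La^+)+r(\La^+),
\]
where $r(\La)=\iota(\La,\Sigma_\La\cap\{U_\La\})$. For $\La^\pm<\La_j$ we have $r=0$ by Lemma \ref{beta} i), and for $\La^\pm>\La_j$ we have $r=\pm1$ by Lemma \ref{radial}. Thus $n$ changes parity at $\La_j$ and nowhere else. But $n(\ka^2)=0$ by \eqref{low}, and $n(\La)=0$ for large $\La$. This is a contradiction.
\end{proof}

\section{The critical case $s=0$}\label{s4}

\subsection{A priori estimates}
Call \emph{poles} the points $(0,\theta)\in\M$ such that $\theta$ is fixed by the identity component of $G$. There are exactly two poles $(0,\pm e)$ in the following situations:
\begin{itemize}
\item Case A with $2m=N-1$, where $e=e_N$;
\item Case B with $h=N-1$, where $e=e_N$;
\item Case B with $h=1$, where $e=e_1$.
\end{itemize}
In these situations $G$ contains a reflection exchanging the poles. Otherwise there are no poles. Let $d$ be the minimum of $1$ and the distance to the poles, with $d\equiv1$ if there are none.

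\begin{lemma}\label{univ}
For every $\bar\La$ there is $C$ such that $d^2w^{p-1}\le C$ on $\M$ for all $G$-invariant solutions with $\La\le\bar\La$.
\end{lemma}

\begin{proof}
Suppose not. Let $\xi_n=(t_n,\theta_n)$ maximize $d^2w_n^{p-1}$, and put $k_n=w_n(\xi_n)^{(p-1)/2}$, so that $k_nd(\xi_n)\to\infty$. As $d$ is $1$-Lipschitz, the functions
\begin{equation}\label{resc}
v_n(y)=w_n\big(\exp_{\xi_n}(y/k_n)\big)/w_n(\xi_n)
\end{equation}
satisfy $v_n^{p-1}\le4$ for $|y|\le k_nd(\xi_n)/2$. A subsequence converges in $C^2_{loc}$ to a solution of $-\Delta v=v^p$ in $\R^N$ with $v(0)=1$. By (R2), $v$ is a bubble.

Let $A_1,\dots,A_r$ be a basis of the Lie algebra of $G$. Their common kernel is $\R e$ if there are poles and $\{0\}$ otherwise. Hence $d(t,\theta)\le C(|t|+\sum_a|A_a\theta|)$. Along a subsequence, either $k_n|t_n|\to\infty$ or $k_n|A_a\theta_n|\to\infty$ for some $a$. In the first case $v$ is monotone in one direction, by Lemma \ref{basic} ii). In the second case the vector field $A_a\theta/|A_a\theta_n|$ annihilates $w_n$, and in the variable $y$ its direction converges to a constant one. Then $v$ is constant in that direction. Neither is possible for a bubble.
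\end{proof}

The next lemma is proved in the Appendix. It is a version, without any energy bound, of the fact that in low dimensions bubbling forces the weak limit to vanish; compare \cite{LZ,Dr}.

\begin{lemma}\label{vanish}
Let $N=4$ or $N=5$. Let $(\La_n,w_n)$ be $G$-invariant solutions with $\ka^2\le\La_n\le\bar\La$ and $\max w_n\to\infty$. Then $w_n\to0$ uniformly on $\{d\ge\rho\}$ for every $\rho>0$.
\end{lemma}

\begin{proposition}\label{bound}
Assume Case A with $\bj$ admissible, or Case B with $h\ge2$. Then $\max w$ is bounded on $\Sigma\cap\{\La\le\bar\La\}$ for every $\bar\La$.
\end{proposition}

\begin{proof}
If there are no poles, this is Lemma \ref{univ}. In Case B with $h=N-1$, a function of $K$ attains its maximum where $\theta_N=0$, and $d=1$ there. So Lemma \ref{univ} applies again.

There remains Case A with $N=5$ and $m=2$, where $p=\frac73$ and $\ka=\frac32$. Suppose that $(\La_n,w_n)\in\Sigma$, $\La_n\le\bar\La$ and $\max w_n\to\infty$. Let $u_n$ be the corresponding functions on $\R^5$, and put $\gamma_n=\sup p|z|^2u_n^{p-1}$. We claim that
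\begin{equation}\label{35}
\limsup\gamma_n\le\tfrac{35}4 .
\end{equation}
Assume that $\gamma_n\ge\gamma>\frac{35}4$ along a subsequence. At $x=e^t\theta$ we have $|z|^2u_n^{p-1}=|z(\theta)|^2w_n^{p-1}$, so the supremum is attained at a point $x_n$ with $|x_n|=1$. By Lemma \ref{vanish} and symmetry we may assume that $\rho_n=|x_n-e|\to0$. By Lemma \ref{univ}, a subsequence of $\rho_n^\ka u_n(e+\rho_ny)$ converges locally to a positive solution $v$ of $-\Delta v=v^p$ in $\R^5\setminus\{0\}$, and $p|z|^2v^{p-1}\ge\gamma$ at some point.

The function $v$ is invariant under the identity component of $G$. By (R2) it is therefore radial about a point $y_0$ of the axis $\{z=0\}$. Put $r=|y-y_0|\ge|z|$ and $V(\log r)=r^\ka v$. Then $V$ is a positive solution of $V''=\ka^2V-V^p$ on $\R$. The constant $\frac12V'^2-\frac{\ka^2}2V^2+\frac1{p+1}V^{p+1}$ is nonpositive, since otherwise $V$ would reach zero. Hence
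\[
p|z|^2v^{p-1}\le pV^{p-1}\le\tfrac{p(p+1)}2\ka^2=\tfrac{35}4 .
\]
This contradiction proves \eqref{35}.

Let $\phi$ be a test function in the cone $\{\im z^\bj>0\}\subset\R^5$. For fixed $x_5$, we use the radial Hardy inequality in $\R^4$, whose constant is $1$, and the analogue of \eqref{ang} on $S^3$, whose constant is $j(j+2)$. Since $j\ge2$ and $\la_n<0$,
\[
\int\Big(|\nabla\phi|^2-\frac{\la_n}{|x|^2}\phi^2\Big)\ge(j+1)^2\int\frac{\phi^2}{|z|^2}\ge\frac9{\gamma_n}\int pu_n^{p-1}\phi^2 .
\]
On the cylinder this reads $\beta(\La_n,w_n)\le\gamma_n/9$. As $\frac{35}4<9$, we get $\beta(\La_n,w_n)<1$ for large $n$, contrary to the definition of $\Sigma$.
\end{proof}

\subsection{The branches from $\la_j$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC_\bj$ be the set $\cC$ of Case A, carried to $(-\infty,0)\times X$ by Lemma \ref{basic} i) and \eqref{low}. By Proposition \ref{bound} and Lemma \ref{basic} iii), $\cC\cap\{\La\le\bar\La\}$ is compact for every $\bar\La$. By Proposition \ref{alt}, $\La$ is unbounded on $\cC$. Since $\cC$ is connected, i) follows. Part ii) is contained in Lemma \ref{tangent}.

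Let $j$ be odd. A $G_\bj$-invariant polynomial is a combination of terms $z^a\bar z^{a'}|x'|^{2k}$ with $a-a'\in\mathbb Z\bj$. The terms with $a=a'$ have even degree, and the only others of degree $j$ are $z^\bj$ and $\bar z^\bj$. So the $G_\bj$-invariant elements of $\mathbb Y_j$ are the multiples of $\re z^\bj$.

Suppose that iii) fails. Then there are nonradial $(\La_n,w_n)\in\cC_\bj$ and $(\La_n,\tilde w_n)\in\cC_\bk$ converging to $\bu_j$, with $\tilde w_n(t,\theta)=w_n(t+t_n,g_n\theta)$ and $g_n\in O(N)$. Both functions are even in $t$ and are not periodic, so $t_n=0$. By Lemma \ref{tangent}, $\re z^\bk$ is a nonzero multiple of $(\re z^\bj)\circ g$ for some $g\in O(N)$.

Consider the matrix of second moments of the probability measure proportional to $(\re z^\bj)^2e^{-|x|^2}dx$. We have $2(\re z^\bj)^2=|z^\bj|^2+\re z^{2\bj}$. The last term is harmonic of degree $2j>2$, so it does not contribute. The eigenvalues of the matrix are therefore the numbers $\frac{j_a+1}2$, $a=1,\dots,m$, each counted twice, and $\frac12$, counted $N-2m$ times. They are invariant under $g$ and they determine $\bj$. Thus $\bk=\bj$, a contradiction.
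\end{proof}

\begin{remark}
By \eqref{ang}, $p\max w^{p-1}\ge\La+\mu_j$ on $\cC_\bj$. So a given solution belongs to only finitely many of the branches, and infinitely many of them are different.
\end{remark}

\subsection{The branches from $\la_2$}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\cC^h$ be the set $\cC$ of Case B. By Lemma \ref{tangent} its only radial point is $\bu_2$. By Lemma \ref{beta} ii) all its other points are strictly increasing in $Y$. On each sphere they attain their maximum exactly on a great sphere of dimension $h-1$, and this gives i). Part ii) follows from Propositions \ref{alt} and \ref{bound}.

We prove iii). Let $h=1$ and let $(\La,w)\in\cC^1$ be nonradial. Put $\M_0=\{|\theta_1|\le\frac34\}$ and $\xi_0=(0,\frac34e_1+\frac{\sqrt7}4e_N)\in D$. By monotonicity, $w\le w(\xi_0)$ on $\M_0$.

\emph{Step 1. If $w(\xi_0)^{p-1}\le\La/2$, then}
\begin{equation}\label{key}
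|\la|\int_{\{\theta_1>3/4\}}e^{-t}w^2\le C\int_{\M_0}e^{-t}w^2,\qquad C=C(N).
\end{equation}
By comparison, $w$ and $\nabla w$ are $O(e^{-\tau|t|})$ for every $\tau<\sqrt\La$. Since $\sqrt\La>\ka\ge\frac12$, the integrations by parts below are justified. Let $\chi=\chi(\theta_1)\in[0,1]$ be smooth, equal to $0$ for $\theta_1\le\frac14$ and to $1$ for $\theta_1\ge\frac12$. Multiplying \eqref{P} by $\chi\,\partial_1u$ gives
\[
|\la|\int_{\R^N}\chi\frac{x_1}{|x|^4}u^2\le C\int_{\R^N}|\nabla\chi|\Big(|\nabla u|^2+\frac{|\la|}{|x|^2}u^2+u^{p+1}\Big).
\]
On the cylinder, the left side of \eqref{key} is therefore at most
\[
C\int_{\{1/4<\theta_1<1/2\}}e^{-t}(|\nabla w|^2+\La w^2).
\]
Now test \eqref{cyl} with $e^{-t}\zeta^2w$, where $\zeta=\zeta(\theta_1)$ is supported in $\M_0$ and equals $1$ for $\frac14\le\theta_1\le\frac12$. Since $w^{p-1}\le\La/2$ on $\M_0$, Young's inequality yields
\[
\int e^{-t}\zeta^2(|\nabla w|^2+\La w^2)\le C\int_{\M_0}e^{-t}w^2 .
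\]
This proves \eqref{key}.

\emph{Step 2. If $\La$ is large, then $w(\xi_0)^{p-1}\le\La/2$.}
We use a stability estimate in the manner of \cite{F}. By Lemma \ref{beta} ii), $\beta(\La,w)=1$. For $\zeta\ge0$ Lipschitz with compact support in $D$, take $\phi=w\zeta^{N/2}$ in the definition of $\beta$ and test \eqref{cyl} with $w\zeta^N$. This gives
\[
(p-1)\int w^{p+1}\zeta^N\le\frac{N^2}4\int w^2\zeta^{N-2}|\nabla\zeta|^2 .
\]
By H\"older's inequality, $\int w^{p+1}\zeta^N\le C\int|\nabla\zeta|^N$. Hence $\int_Bw^{p+1}\le C$ on a fixed closed ball $B\subset D$ centred at $\xi_0$, with $C$ independent of $\La$.

Suppose that $\La_n\to\infty$ and $w_n(\xi_0)^{p-1}>\La_n/2$. Let $\xi_n$ maximize $\operatorname{dist}(\cdot,\partial B)^2w_n^{p-1}$ in $B$, and rescale as in \eqref{resc}. Then $k_n^2\ge\La_n/2$ and $k_n\operatorname{dist}(\xi_n,\partial B)\to\infty$. A subsequence of $v_n$ converges in $C^1_{loc}(\R^N)$ to some $v$ with $v(0)=1$. By scale invariance, $\int v^{p+1}\le C$. But the rotation field of the $(x_2,x_N)$-plane annihilates $w_n$ and does not vanish on $B$. So $v$ is constant in one direction, which is a contradiction.

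\emph{Step 3. $\La$ is bounded on $\cC^1$.}
As $w$ is nondecreasing in $|\theta_1|$, the integral on the right of \eqref{key} is at most a dimensional constant times the one on the left. So for large $\La$, Steps 1 and 2 give $|\la|\le C$. Thus $\La$ is bounded, and by Proposition \ref{alt} there are $(\La_n,w_n)\in\cC^1$ with $\La_n\to\La$ and $\max w_n\to\infty$.

\emph{Step 4. If $N=4$ or $N=5$, then $\La=\ka^2$.}
By Lemma \ref{vanish}, $w_n\to0$ uniformly away from the poles, so \eqref{key} holds for large $n$. Let $\hat w_n=w_n/w_n(\xi_0)$. By the Harnack inequality, a subsequence converges locally away from the poles to a positive solution $\Gamma$ of $-\Delta\Gamma+\La\Gamma=0$. Since $\La_n>1$, comparison gives $\hat w_n\le Ce^{-3|t|/4}$ for $|t|\ge1$. Also $\hat w_n\le1$ on $\M_0$. Hence $\int_{\M_0}e^{-t}\hat w_n^2$ is bounded.

If $\La>\ka^2$, then \eqref{key}, symmetry and Fatou's lemma show that $\Gamma\in L^2$ near the poles. An isolated singularity of a positive solution is either removable or comparable to $d^{2-N}$ \cite{GiS}, and $d^{2-N}\notin L^2$ for $N\ge4$. So $\Gamma$ is a smooth positive solution on $\M$ that tends to $0$ at infinity. This violates the maximum principle. Therefore $\la_n\to0$, and by connectedness $\cC^1$ covers $(\la_2,0)$.
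\end{proof}

\section{The subcritical case $0<s<2$}\label{s5}

\begin{proof}[Proof of Theorem \ref{sub}]
We claim that $\max w$ is bounded on the set of all solutions with $\La\le\bar\La$. Otherwise, rescaling as in \eqref{resc} at maximum points would give a positive solution of $-\Delta v=v^p$ in $\R^N$, contrary to (R1). By (R3), nonradial solutions have $\La>\La_1>\ka^2$. The first assertion now follows from Lemma \ref{basic} i) and iii). The continua of \cite{BCG} lie in the closure of the Kelvin invariant nonradial solutions, so the unbounded ones are unbounded in $\la$.

The claim also gives the conclusion of Proposition \ref{bound} for every partition in Case A and every $h$ in Case B. The proofs of Theorem \ref{main} and of Theorem \ref{second} i), ii) use nothing else that is specific to $s=0$, so they apply unchanged.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic} ii)]
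This is the moving plane argument, as in \cite{CW}. For $\tau>0$ and $t\ge\tau$ put $f_\tau(t,\theta)=w(2\tau-t,\theta)-w(t,\theta)$. Fix $R$ with $pw^{p-1}<\La$ for $t\ge R$. Where $f_\tau<0$ and $t\ge R$ we have $-\Delta f_\tau>0$, so $f_\tau$ has no negative minimum in $\{t\ge R\}$.

Hence the closed set of $\tau>0$ with $f_\tau\ge0$ contains $[R,\infty)$. For $\tau$ in this set $f_\tau\not\equiv0$, since otherwise the even function $w$ would be periodic. So $f_\tau>0$ for $t>\tau$, and $\partial_tf_\tau>0$ at $t=\tau$ by Hopf's lemma. It follows that $f_{\tau'}\ge0$ for $\tau'$ near $\tau$, first for $t\le\max\{R,\tau\}+1$ and then everywhere. The set is therefore open and equals $(0,\infty)$, which gives $\partial_tw\le0$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic} iii)]
The conservation law below is used in the same way in \cite{Le}. Let $c=\ka^2-\sigma^2$. We claim that there is $R$ such that all the solutions considered satisfy $w^{p-1}\le c$ for $|t|\ge R$.

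Otherwise there are solutions $w_n$ and $t_n\to\infty$ with $\max_\theta w_n(t_n,\theta)^{p-1}=c$. A subsequence of $w_n(t_n+\cdot,\cdot)$ converges locally to a bounded positive function $v$ that satisfies \eqref{cyl} and is nonincreasing in $t\in\R$. As $t\to\pm\infty$ it converges in $C^1$ to solutions $v_\pm(\theta)\ge0$ of the same equation. Since $v_+^{p-1}\le c<\La$, we have $v_+=0$. On the other hand $v_->0$. The quantity
\[
\int_{S^{N-1}}\Big(\tfrac12v_t^2-\tfrac12|\nabla_\theta v|^2-\tfrac\La2v^2+\tfrac1{p+1}v^{p+1}\Big)d\theta
\]
does not depend on $t$. It equals $0$ at $+\infty$ and $-\big(\frac12-\frac1{p+1}\big)\int v_-^{p+1}<0$ at $-\infty$. This contradiction proves the claim.

For $|t|\ge R$ we now have $-\Delta w+\sigma^2w\le0$, so $w\le Me^{-\sigma(|t|-R)}$. The set is thus bounded in $\R\times E$, and relatively compact because $T$ is compact. It is closed because every solution satisfies $\max w^{p-1}\ge\La$.
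\end{proof}

\begin{proof}[Proof of Lemma \ref{vanish}]
By Lemma \ref{univ} there are poles. Suppose that the conclusion fails. By Lemmas \ref{univ} and \ref{basic} ii), a subsequence converges locally away from the poles to a nonzero, hence positive, limit. We work in $\R^N$ with $y=x-e$ and $r=|y|\le\frac12$, where
\[
-\Delta u_n+V_nu_n=u_n^p,\qquad V_n=-\la_n|x|^{-2}\ge0\ \text{ is bounded in }C^1 .
\]
Since $u_n\ge c>0$ on $\{r=\frac12\}$, comparison gives $u_n\ge c$ for $r\le\frac12$, with a smaller $c$. By Lemma \ref{univ}, $r^2u_n^{p-1}\le C$. The Harnack inequality on annuli then shows that $u_n$ is comparable to its spherical mean $\bar u_n(r)$ for $r\le\frac14$.

Let $\delta_n=(\max w_n)^{-1/\ka}$. By Lemma \ref{univ} and symmetry, a maximum point of $w_n$ lies within $C\delta_n$ of $(0,e)$. By (R2), a subsequence of $\delta_n^\ka u_n(e+\delta_ny)$ converges in $C^2_{loc}$ to a bubble. Comparison with the Green function of $-\Delta+C$ in $\{r<\frac12\}$ gives $u_n\ge c\delta_n^\ka r^{-2\ka}$ for $\delta_n\le r\le\frac14$. Multiplying the two lower bounds, we get
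\begin{equation}\label{lower}
r^{2\ka}\bar u_n(r)^2\ge c\,\delta_n^\ka\qquad\text{for }\delta_n\le r\le\tfrac14 .
\end{equation}

Since $1\le\ka<2$, we can fix $a$ with $\frac32\ka<a<\ka+1\le2\ka$. The spherical mean $\bar v$ of a bubble satisfies $r\bar v'/\bar v\to-2\ka$ as $r\to\infty$. Choose $R$ with $r\bar v'<-a\bar v$ for $r\ge R$. Let $r_n$ be the largest number in $[R\delta_n,\frac14]$ such that $r\bar u_n'\le-a\bar u_n$ on $[R\delta_n,r_n]$. Then $r_n/\delta_n\to\infty$ and
\begin{equation}\label{upper}
\bar u_n(r)\le C\delta_n^{a-\ka}r^{-a}\qquad\text{for }R\delta_n\le r\le r_n .
\end{equation}
As $\bar u_n\ge c$, this forces $r_n\to0$, so that $r_n\bar u_n'(r_n)=-a\bar u_n(r_n)$. It also gives $r_n^\ka\bar u_n(r_n)\to0$. Since $2a<N$ and $u_n\le C\delta_n^{-\ka}$, it gives furthermore
\begin{equation}\label{L2}
\int_{\{r<r_n\}}u_n^2\le C\delta_n^2+C\delta_n^{2(a-\ka)}\le C\delta_n^{2(a-\ka)} .
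\end{equation}

By the Harnack inequality, a subsequence of $u_n(e+r_ny)/\bar u_n(r_n)$ converges in $C^1_{loc}(\R^N\setminus\{0\})$ to a positive harmonic function. By the theorems of B\^ocher and Liouville this limit is $A|y|^{-2\ka}+1-A$. The condition at $r_n$ gives $A=a/(2\ka)\in(0,1)$. Now write the Pohozaev identity
\[
\int_{\{r=r_n\}}\Big(\ka u_n\partial_ru_n+r(\partial_ru_n)^2-\tfrac r2|\nabla u_n|^2+\tfrac r{p+1}u_n^{p+1}-\tfrac r2V_nu_n^2\Big)
=-\int_{\{r<r_n\}}\big(V_n+\tfrac12y\cdot\nabla V_n\big)u_n^2 .
\]
Its left side equals $r_n^{2\ka}\bar u_n(r_n)^2\big(-2\ka^2A(1-A)|S^{N-1}|+o(1)\big)$. With \eqref{lower} and \eqref{L2} we obtain $\delta_n^\ka\le C\delta_n^{2(a-\ka)}$. This is impossible, because $\delta_n\to0$ and $2(a-\ka)>\ka$.
\end{proof}

\end{document}
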